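\documentclass{amsart}

\usepackage{amssymb}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Xbar{{\overline X}}
\def\Ybar{{\overline Y}}
\def\Ebar{{\overline E}}
\def\Sbar{{\overline S}}
\def\Vbar{{\overline V}}
\def\Hdel{H_{\mathcal D}}
\def\GLn{GL_n(\C)}
\def\cs{\widehat{c}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\tr{\operatorname{Tr}}

\numberwithin{equation}{subsection}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{bigcorollary}[bigtheorem]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Grassmann Bundles and Characteristic Classes]
{Grassmann Bundles and Characteristic Classes of Flat Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
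We give a short proof of the theorem of Dupont, Hain and Zucker that the
Cheeger-Simons classes of a flat bundle, or of any bundle with an
$F^1$-connection, map to its Beilinson Chern classes. The proof applies
naturality to three maps, and it is the same for all non-singular algebraic
varieties and in the K\"ahler case. It also works for simplicial varieties,
where it proves the conjecture of those authors that the two classes of the
universal flat bundle are equal.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An algebraic vector bundle $E$ on a smooth complex variety $X$ has Chern
classes in Deligne-Beilinson cohomology,
$$
c_p^B(E)\in \Hdel^{2p}(X,\Z(p)),
$$
due to Beilinson \cite{Be} and Gillet \cite{G}. A flat connection $\nabla$ on
$E$ gives a second refinement of the topological Chern classes, the classes
$$
\cs_p(E,\nabla)\in H^{2p-1}(X,\C/\Z(p))
$$
of Cheeger and Simons \cite{CS}. The second group maps naturally to the first,
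and Dupont, Hain and Zucker \cite{DHZ} proved:

\begin{bigtheorem}\label{flat}
Let $X$ be a smooth complex algebraic variety, and let $(E,\nabla)$ be a flat
algebraic bundle on $X$ with regular singularities. For every $p\ge1$, the map
$H^{2p-1}(X,\C/\Z(p))\to\Hdel^{2p}(X,\Z(p))$ takes $\cs_p(E,\nabla)$ to
$c_p^B(E)$.
\end{bigtheorem}

\noindent For projective $X$ this goes back to Bloch \cite{Bl} when the
monodromy is unitary, and to Soul\'e \cite{S} in general.

Theorem~\ref{flat} is a special case of a result on connections that need not
be flat. Write $X=\Xbar-D$, with $\Xbar$ compact and $D$ a divisor with normal
crossings, and let $\Ebar$ be a holomorphic bundle on $\Xbar$. A connection on
$E=\Ebar|_X$ is an \emph{$F^1$-connection} if its matrices in holomorphic
frames of $\Ebar$ have type $(1,0)$ and at worst logarithmic poles along $D$.
Its Cheeger-Simons class is a differential character, which still has an image
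in $\Hdel^{2p}(X,\Z(p))$; see \ref{F1}.

\begin{bigtheorem}\label{main}
Let $\Xbar$ be a smooth complete algebraic variety or a compact K\"ahler
manifold, $D$ a divisor with normal crossings, $\Ebar$ a holomorphic vector
bundle on $\Xbar$, and $\nabla$ an $F^1$-connection on its restriction $E$ to
$X=\Xbar-D$. For every $p\ge1$, the image of $\cs_p(E,\nabla)$ in
$\Hdel^{2p}(X,\Z(p))$ is $c_p^B(E)$.
\end{bigtheorem}

\noindent This is Theorem~2 of \cite{DHZ}, in the generality reached in
\S\S4.6--4.7 there. Our purpose is to give it a simpler proof.

The two classes agree on a Grassmannian, but $E$ need not be pulled back from
one by a holomorphic map. The proof in \cite{DHZ} gets around this in stages.
A transgression formula shows that the image of $\cs_p$ does not depend on the
$F^1$-connection, which reduces the problem to compact $X$. A twist by an ample
line bundle settles the projective case, and Chow's lemma, with an injectivity
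theorem for modifications, gives the general algebraic case. K\"ahler manifolds
have to be treated separately. Brylinski's proof \cite{Br} of the
quasi-projective case is similar. One can also go through the splitting
principle (cf.\ \cite{Z}, \cite[\S8]{Ha}). That route again needs independence
of the connection, as well as the compatibility of the products in the two
theories, a Whitney formula, and a computation for line bundles.

None of these steps is needed. Let $n$ be the rank of $E$, put $N=n+p$, and
consider the maps
$$
X\xrightarrow{\ s\ }\Gr_n(E\oplus\C^N)\xleftarrow{\ j\ }
X\times\Gr_n(\C^N)\xrightarrow{\ q\ }\Gr_n(\C^N),
$$
where $s$ and $j$ come from the two summands. Project the connection
$\nabla\oplus d$ orthogonally onto the tautological bundle of the second space.
The result pulls back to $(E,\nabla)$ under $s$, and to the universal bundle
with its standard connection under $j$. A count of Schubert cells shows that
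$j^*$ is injective on $\Hdel^{2p}$. So the equality of the two classes passes
from the right-hand end of the diagram to the left.

The ingredients are familiar from other settings. The Grassmann bundle of a
direct sum underlies MacPherson's graph construction \cite{BFM}, and Harvey and
Lawson \cite{HL} did Chern-Weil theory on it. Deligne and Sullivan \cite{DS}
replaced a classifying map by a highly connected correspondence, using the
bundle of linear embeddings of $E$ in $\C^N$. It matters here that our fibers
are compact, so that the construction creates no new poles.

The diagram is functorial in $E$, and so the proof extends to a case left open
in \cite{DHZ}.

\begin{bigtheorem}\label{simplicial}
Theorem~\ref{main} holds for a vector bundle $\Ebar_\bullet$ on a smooth
complete simplicial variety $\Xbar_\bullet$, with an $F^1$-connection on the
complement $X_\bullet$ of a divisor with normal crossings.
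\end{bigtheorem}

\noindent This is Statement~6.1.1 of \cite{DHZ} for frame bundles, the setting
described in Remark~6.1.2 there. Let $\GLn^\delta$ denote $\GLn$ with the
discrete topology. The universal flat bundle then gives Conjecture~4 of
\cite{DHZ}:

\begin{bigcorollary}\label{universal}
For $p\ge1$ and $1\le n\le\infty$, the classes $c_p^B$ and $\cs_p$ are equal in
$H^{2p-1}(B\GLn^\delta,\C/\Z(p))$.
\end{bigcorollary}

\noindent We know of no earlier proof of this integral statement. The
conjecture was motivated by the remaining theorem of \cite{DHZ}, on the Borel
regulator element $b_p$:

\begin{bigtheorem}\label{borel}
In $H^{2p-1}(BGL(\C)^\delta,\C/\R(p))$ one has $b_p=2\,\cs_p$.
\end{bigtheorem}

\noindent For completeness we include a short proof, which follows the method
of adjoint connections used by Bismut and Lott \cite[\S I]{BL}. Together,
Corollary~\ref{universal} and Theorem~\ref{borel} recover the theorem of Burgos
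Gil \cite{Bu} (see also Tamme \cite{T}) that Borel's regulator is twice
Beilinson's.

Section~\ref{classes} recalls the definitions and the standard facts that we
use. Theorems~\ref{flat} and~\ref{main} are proved in Section~\ref{proof}. The
last two sections treat the simplicial case and the Borel element, and nothing
earlier depends on them.

\subsection{Conventions}\label{conventions}
Fix $p\ge1$. We write $\Z(p)=(2\pi i)^p\Z$ and $\R(p)=(2\pi i)^p\R$. The
topological Chern class $c_p$ has coefficients in $\Z(p)$. It is represented
over $\C$ by the form $C_p(\Theta)=(-1)^p\tr\wedge^p\Theta$, where $\Theta$ is
the curvature of any connection. Smooth complex-valued forms are denoted by
$A^\bullet$ and smooth singular cochains by $S^\bullet$. A form is regarded as
a cochain by integration.

A \emph{pair} is $(\Xbar,D)$ as in Theorem~\ref{main}. Removing a bar always
means restricting to the complement of the divisor. A \emph{morphism} of pairs
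is a holomorphic map $\Xbar'\to\Xbar$ that takes $X'$ into $X$. One works
throughout either with algebraic pairs or with K\"ahler pairs. In the algebraic
case $\Ebar$ is algebraic by GAGA, and $E$ has the induced algebraic structure.
In the K\"ahler case the groups and classes attached to $X$ and $E$ are taken
relative to $\Xbar$ and $\Ebar$. Both classes of pairs are closed under the
formation of Grassmann bundles. In the K\"ahler case this follows from the
Pl\"ucker embedding and \cite[Prop.~3.18]{V}.

\section{The Two Chern Classes}\label{classes}

\subsection{Cheeger-Simons classes}\label{cs}
A \emph{differential character} of degree $2p$ on a manifold $M$ is given by a
closed form $\alpha\in A^{2p}(M)$ and a cochain $y\in S^{2p-1}(M,\C/\Z(p))$,
taken modulo coboundaries, such that $\delta y=\alpha$. The characters
$(\alpha,y)$ with $\alpha=0$ form the group $H^{2p-1}(M,\C/\Z(p))$.

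There is a unique way to assign to each complex vector bundle with connection a
character $\cs_p(E,\nabla)=(C_p(\Theta),y)$ compatibly with pullback
\cite[Thm.~2.2, \S4]{CS}. This is the \emph{Cheeger-Simons class}.

\subsection{Deligne-Beilinson cohomology}\label{db}
Let $(\Xbar,D)$ be a pair. The complex $A^\bullet(\Xbar\log D)$ consists of the
forms on $X$ that, wherever $D$ is given in coordinates by $z_1\cdots z_r=0$,
lie in the algebra generated by the smooth forms on $\Xbar$ and
$dz_1/z_1,\dots,dz_r/z_r$. The subcomplex $F^p$ is the sum of the components of
type $(a,b)$ with $a\ge p$. The group $\Hdel^k(X,\Z(p))$ is the $k$th
cohomology group of the complex
$$
\mathcal D^k(X)=F^pA^k(\Xbar\log D)\oplus S^{k-1}(X,\C/\Z(p)),\qquad
d(\alpha,y)=(d\alpha,\alpha-\delta y).
$$
It is functorial for morphisms of pairs.

We use the following facts from Hodge theory
\cite[2.3.5, 3.2.5, 3.2.13]{De2}; for K\"ahler pairs see also \cite{Fu}. The
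map $H^k(F^pA^\bullet(\Xbar\log D))\to H^k(X,\C)$ is injective. Its image
$F^pH^k(X)$ is the Hodge filtration of a functorial mixed Hodge structure.
Morphisms of mixed Hodge structures are strict for $F$. In particular, there is
a natural exact sequence
\begin{multline}\label{les}
F^pH^{k-1}(X)\to H^{k-1}(X,\C/\Z(p))\to\Hdel^k(X,\Z(p))\\
\to F^pH^k(X)\to H^k(X,\C/\Z(p)).
\end{multline}

\subsection{$F^1$-connections}\label{F1}
Let $\Ebar$ be a holomorphic vector bundle on $\Xbar$.

\begin{definition}
A connection on $E$ is an \emph{$F^1$-connection} (relative to $\Ebar$) if its
matrix in every local holomorphic frame of $\Ebar$ has entries that are local
sections of $F^1A^1(\Xbar\log D)$.
\end{definition}

The condition is preserved by direct sums and by pullback along morphisms of
pairs. If the connection matrix $\omega$ lies in $F^1$, then so does
$\Theta=d\omega+\omega\wedge\omega$. Hence
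$C_p(\Theta)\in F^pA^{2p}(\Xbar\log D)$, and $\cs_p(E,\nabla)=(C_p(\Theta),y)$
is a cocycle of $\mathcal D^\bullet(X)$. Its class $[\cs_p(E,\nabla)]$ is the
image referred to in Theorem~\ref{main}.

Of the Beilinson class $c_p^B(E)$ we need to know only that it commutes with
pullback and lifts the topological Chern class. (See \cite[1.7]{Be} or
\cite[\S8]{EV}; the same definition is made for K\"ahler pairs in
\cite[\S4.7]{DHZ}.) The Cheeger-Simons class has these two properties as well.
So the difference
$$
\epsilon(E,\nabla)=[\cs_p(E,\nabla)]-c_p^B(E)\in\Hdel^{2p}(X,\Z(p))
$$
satisfies:
\begin{enumerate}
\item[(a)] $\epsilon(f^*E,f^*\nabla)=f^*\epsilon(E,\nabla)$ for every morphism
of pairs $f$;
\item[(b)] $\epsilon(E,\nabla)$ maps to zero in $F^pH^{2p}(X)\subseteq
H^{2p}(X,\C)$.
\end{enumerate}

\section{Proof of Theorems~\ref{flat} and~\ref{main}}\label{proof}

\subsection{The Grassmann bundle}\label{bundle}
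Let $n$ be the rank of $\Ebar$ and put $N=n+p$. Let $G=\Gr_n(\C^N)$ be the
Grassmannian of $n$-dimensional subspaces of $\C^N$, with tautological bundle
$U$. Put $\Vbar=\Ebar\oplus\C^N$, and let
$$
\pi:\Ybar=\Gr_n(\Vbar)\to\Xbar
$$
be the bundle of $n$-dimensional subspaces of the fibers of $\Vbar$, with
tautological bundle $\Sbar\subset\pi^*\Vbar$. Give $\Ybar$, $\Xbar\times G$ and
$G$ the divisors $\pi^{-1}D$, $D\times G$ and $\emptyset$. We have morphisms of
pairs
\begin{equation}\label{diagram}
\Xbar\xrightarrow{\ s\ }\Ybar\xleftarrow{\ j\ }\Xbar\times G
\xrightarrow{\ q\ }G,
\end{equation}
given by $s(x)=\Ebar_x\oplus0$, $j(x,W)=0\oplus W\subset\Vbar_x$ and
$q(x,W)=W$. By construction, $s^*\Sbar=\Ebar$ and $j^*\Sbar=q^*U$.

\begin{lemma}\label{iso}
The map $j^*:\Hdel^k(Y,\Z(p))\to\Hdel^k(X\times G,\Z(p))$ is an isomorphism for
$k\le2p$.
\end{lemma}

\begin{proof}
For $x\in X$, choose a complete flag in $E_x\oplus\C^N$ that has $\C^N$ as a
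member. The Schubert cells of the fiber $Y_x$ are indexed by the sequences
$N\ge a_1\ge\dots\ge a_n\ge0$, and have complex dimension $a_1+\dots+a_n$. The
subspace $G$ is the union of the cells with $a_1\le N-n=p$. Every other cell
has real dimension at least $2p+2$. Thus $H^k(Y_x,G;\Lambda)=0$ for $k\le2p+1$
and every abelian group $\Lambda$.

A local trivialization of $E$ trivializes $Y$ together with its subbundle
$X\times G$. The Leray spectral sequence therefore gives
$H^k(Y,X\times G;\Lambda)=0$ for $k\le2p+1$. So for $k\le2p$ the map $j^*$ is
bijective on $H^k(\,\cdot\,,\Lambda)$, and by strictness also on $F^pH^k$. Now
apply the five lemma to \eqref{les}.
\end{proof}

\subsection{The connection}\label{connection}
Let $\nabla^U$ be the standard connection on $U$, obtained from $d$ by
orthogonal projection of $\C^N$ onto $U$.

\begin{lemma}\label{conn}
The connection $\nabla^U$ is an $F^1$-connection. For every $F^1$-connection
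$\nabla$ on $E$ there is an $F^1$-connection $\nabla^S$ on $S$ such that
$$
s^*\nabla^S=\nabla\qquad\text{and}\qquad j^*\nabla^S=q^*\nabla^U.
$$
\end{lemma}

\begin{proof}
Choose any smooth Hermitian metric on $\Ebar$, and give $\Vbar$ its orthogonal
sum with the standard metric on $\C^N$. The orthogonal projection
$P:\pi^*\Vbar\to\Sbar$ is smooth on all of $\Ybar$. For a section $\sigma$ of
$S$, put
\begin{equation}\label{formula}
\nabla^S\sigma=P\bigl(\pi^*(\nabla\oplus d)\,\sigma\bigr).
\end{equation}
This is a connection because $P\sigma=\sigma$. Take local holomorphic frames of
$\Sbar$ and $\pi^*\Vbar$. Let $J$ be the matrix of the inclusion and $\omega$
the matrix of $\pi^*(\nabla\oplus d)$. Then $\nabla^S$ has matrix
$$
P\,(dJ+\omega J).
$$
Since $J$ is holomorphic, $P$ is smooth and $\omega$ lies in
$F^1A^1(\Ybar\log\pi^{-1}D)$, this matrix lies there too. The same computation,
with $\omega=0$, applies to $\nabla^U$.

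Both summands of $V$ are preserved by $\nabla\oplus d$. Along $s$, the bundle
$S$ is the first summand, so \eqref{formula} reduces to $\nabla$. Along $j$, it
is the subbundle $q^*U$ of the second summand. On that summand the connection
is $d$ and $P$ is the standard projection onto $q^*U$, so \eqref{formula}
reduces to $q^*\nabla^U$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{end}
All cells of $G$ have even dimension, so $H^{2p-1}(G,\C/\Z(p))=0$. By (b) and
\eqref{les}, $\epsilon(U,\nabla^U)=0$. By (a) and Lemma~\ref{conn},
$$
j^*\epsilon(S,\nabla^S)=q^*\epsilon(U,\nabla^U)=0.
$$
Lemma~\ref{iso} gives $\epsilon(S,\nabla^S)=0$. Hence
$\epsilon(E,\nabla)=s^*\epsilon(S,\nabla^S)=0$. \qed

\subsection{Proof of Theorem~\ref{flat}}
Choose a smooth completion $\Xbar$ of $X$ whose boundary $D$ has normal
crossings. By Deligne's existence theorem \cite[II, \S5]{De1}, the flat bundle
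extends to a holomorphic bundle $\Ebar$ in whose frames the connection matrices
have entries in $\Omega^1_{\Xbar}(\log D)$, and $\Ebar$ induces on $E$ the
unique algebraic structure for which $\nabla$ is regular. Thus $\nabla$ is an
$F^1$-connection, and Theorem~\ref{main} applies. Here
$\cs_p(E,\nabla)=(0,y)$, and $y\mapsto[(0,y)]$ is the map in
Theorem~\ref{flat}. \qed

\begin{remark}
That $[\cs_p(E,\nabla)]$ is independent of the $F^1$-connection
\cite[Prop.~6.1.4]{DHZ} is now a consequence of the theorem.
\end{remark}

\section{Proof of Theorem~\ref{simplicial}}

\subsection{Simplicial varieties}
We use the setting of \cite[Appendix~C]{DHZ}. Simplicial objects have face maps
only. Each $(\Xbar_m,D_m)$ is a disjoint union, possibly infinite, of algebraic
pairs, and the structure maps $f:\Xbar_m\to\Xbar_l$ are morphisms of pairs. An
ordinary variety is placed in degree $0$, with the empty set in higher degrees.
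A vector bundle consists of bundles $\Ebar_m$ of rank $n$ with compatible
isomorphisms $f^*\Ebar_l\cong\Ebar_m$.

Following Dupont \cite{D1}, a form on $X_\bullet$ is a family of smooth forms
$\alpha_m$ on $\Delta^m\times X_m$ such that $\alpha_m$ restricts to
$(\mathrm{id}\times f)^*\alpha_l$ on the face $\Delta^l\times X_m$
corresponding to $f$. Connections and Hermitian metrics are compatible families
in the same sense. Logarithmic forms have coefficients smooth on
$\Delta^m\times\Xbar_m$. The differentials of the barycentric coordinates
$t_0,\dots,t_m$ do not count towards $F^p$. The groups $\Hdel^k$ and the
classes $\cs_p$ and $c_p^B$ are defined in this setting in
\cite[Appendix~C]{DHZ}. They extend the ordinary ones and commute with
pullback, so (a) still holds.

Integration over the simplices is a homotopy equivalence from the complex of
forms on $X_\bullet$ to the total complex of $m\mapsto A^\bullet(X_m)$
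\cite[Thm.~2.3]{D1}. The inverse and the homotopy are built from pullbacks
along structure maps and operations in the variables $t_a$ alone, so they
preserve logarithmic poles and $F^p$ (cf.\ \cite[\S1.1]{T}). Hence
$\Hdel^\bullet(X_\bullet,\Z(p))$ is the cohomology of the total complex of
$m\mapsto\mathcal D^\bullet(X_m)$. This gives a natural first quadrant spectral
sequence
\begin{equation}\label{ss}
E_1^{m,k}=\Hdel^k(X_m,\Z(p))\Longrightarrow\Hdel^{m+k}(X_\bullet,\Z(p)).
\end{equation}

\subsection{The proof}
Forming \eqref{diagram} in each degree gives morphisms
$$
\Xbar_\bullet\xrightarrow{\ s\ }\Ybar_\bullet\xleftarrow{\ j\ }
\Xbar_\bullet\times G\xrightarrow{\ q\ }G_\bullet,
$$
where $G_m=G$ for all $m$ and the face maps of $G_\bullet$ are the identity. We
check the three facts used in \ref{end}.

First, $\epsilon(U,\nabla^U)$ vanishes on $G_\bullet$. In \eqref{ss} for
$G_\bullet$, the differentials $d_1$ are alternately zero and the identity,
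starting with zero. So restriction to $G_0=G$ is an isomorphism on
$\Hdel^{2p}$, and on $G$ the class vanishes.

Second, $j^*$ is injective on $\Hdel^{2p}$. By Lemma~\ref{iso}, applied to each
component, the complex
$$
K_m=\operatorname{cone}\{\mathcal D^\bullet(Y_m)\to
\mathcal D^\bullet(X_m\times G)\}[-1]
$$
has no cohomology in degrees $\le2p$. The same is then true of the total
complex of $m\mapsto K_m$, whose $H^{2p}$ maps onto the kernel of $j^*$.

Third, Lemma~\ref{conn} holds. Choose a Hermitian metric $h$ on $\Ebar_0$, and
let $v_0,\dots,v_m:\Xbar_m\to\Xbar_0$ be the vertex maps. The metrics
$\sum_a t_a\,v_a^*h$ over $\Delta^m\times\Xbar_m$ form a compatible family. So
do the resulting projections $P$, which are smooth on $\Delta^m\times\Ybar_m$,
and hence so do the connections \eqref{formula}. The matrix $J$ does not depend
on the $t_a$, so the rest of the proof of Lemma~\ref{conn} is unchanged.

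The argument of \ref{end} now gives $\epsilon(E_\bullet,\nabla)=0$. \qed

\subsection{Proof of Corollary~\ref{universal}}
For finite $n$, take $\Xbar_\bullet=X_\bullet$ to be the nerve of
$\GLn^\delta$, each of whose terms is a disjoint union of points. The universal
flat connection has matrix zero in constant frames, so it is an
$F^1$-connection. Since $F^p=0$, we have
$\Hdel^{2p}(X_\bullet,\Z(p))=H^{2p-1}(B\GLn^\delta,\C/\Z(p))$, and
Theorem~\ref{simplicial} is the required equality.

Since $\C/\Z(p)$ is divisible, a cohomology class with these coefficients is
determined by its values on integral homology. Every homology class of
$BGL(\C)^\delta$ comes from some $B\GLn^\delta$, so the case $n=\infty$
follows. \qed

\section{Proof of Theorem~\ref{borel}}

Every homology class of $BGL(\C)^\delta$ comes from a finite complex, and a
finite complex has the homotopy type of a manifold. It is therefore enough to
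prove that $b_p(E)=2\,\cs_p(E,\nabla)$ modulo $\R(p)$ for a flat bundle
$(E,\nabla)$ of rank $n\ge p$ on a manifold $M$.

\subsection{Transgression}
Let $\nabla_0$ and $\nabla_1$ be connections on one bundle, $\Theta_t$ the
curvature of $(1-t)\nabla_0+t\nabla_1$, and $\mu$ the polarization of $C_p$.
Put
$$
\eta=\eta(\nabla_0,\nabla_1)=
p\int_0^1\mu(\nabla_1-\nabla_0,\Theta_t,\dots,\Theta_t)\,dt .
$$
The variation formula \cite[Prop.~2.9]{CS} states that
\begin{equation}\label{variation}
\cs_p(E,\nabla_1)-\cs_p(E,\nabla_0)=(d\eta,\eta).
\end{equation}

Consider the form $\chi=\eta(d,\,d+g^{-1}dg)$ on $\GLn$. Here
$\Theta_t=(t^2-t)(g^{-1}dg)^2$, so $\chi$ is holomorphic and bi-invariant.
Having odd degree, it changes sign under $g\mapsto g^{-1}$. It is the
restriction to a fiber of the Chern-Simons form of $C_p$ \cite[\S3]{ChS}, so it
represents the class $x_p\in H^{2p-1}(\GLn,\R(p))$ that transgresses to $c_p$.

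\subsection{The Borel regulator element}
The space $\mathcal P$ of positive Hermitian matrices is identified with
$\GLn/U(n)$ by $g\mapsto g\,{}^t\bar g$, and its compact dual is $U(n)$.
Invariant forms on these two spaces correspond, because their complexified
tangent spaces at the identity coincide. The element $b_p$ is defined by
representing $x_p$ by an invariant form on $U(n)$, passing to $\mathcal P$,
applying the van Est isomorphism, restricting to $\GLn^\delta$, and reducing
modulo $\R(p)$.\footnote{The signs of $b_p$ and $\cs_p$ depend on conventions.
Ours are fixed here and in \ref{cs}. The computation in \cite[\S5]{DHZ} carries
an extra sign on each of them, which does not affect the equation.}

The complexification $\GLn\times\GLn$ of the real group $\GLn$, embedded by
$g\mapsto(g,\bar g)$, acts on $\GLn$ by $(a,b)\cdot x=a\,x\,{}^tb$. This action
preserves $\chi$. The orbits of the identity under $U(n)\times U(n)$ and under
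$\GLn$ are $U(n)$ and $\mathcal P$. Since $\chi$ is holomorphic, the form on
$\mathcal P$ corresponding to $\chi|_{U(n)}$ is $\chi|_{\mathcal P}$.

On a flat bundle, the van Est class of an invariant form on $\mathcal P$ is
represented by the pullback of that form along any section of the associated
$\mathcal P$-bundle (\cite{D1}, \cite[Ch.~9]{D2}). Such a section is a
Hermitian metric on $E$. In a local flat frame, write the metric as
$\langle u,v\rangle={}^t\bar v\,h\,u$. A matrix $g$ carries the flat frame to a
unitary one exactly when $g\,{}^t\bar g=h^{-1}$, so the section is $h^{-1}$.
The forms $h^*\chi$ patch together by bi-invariance, and
\begin{equation}\label{b}
b_p(E)=[(h^{-1})^*\chi]=-[h^*\chi].
\end{equation}

\subsection{The factor two}
Let $E^\dagger$ be the conjugate dual of $E$, with the induced connection
$\nabla^\dagger$. The metric gives a smooth isomorphism $E\to E^\dagger$, which
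is $u\mapsto hu$ in flat frames. It pulls $\nabla^\dagger$ back to
$d+h^{-1}dh$. By \eqref{variation},
\begin{equation}\label{difference}
\cs_p(E^\dagger,\nabla^\dagger)-\cs_p(E,\nabla)=[h^*\chi].
\end{equation}

Let $\tau(z)=(-1)^p\bar z$. This involution fixes $\R(p)$ and acts as $-1$ on
$\C/\R(p)$. For any connection $\nabla$, flat or not, the curvature of
$\nabla^\dagger$ is $-{}^t\overline\Theta$, and its Chern form is
$\tau C_p(\Theta)$. So $\tau\,\cs_p(E^\dagger,\nabla^\dagger)$ is a natural
lift of $C_p(\Theta)$, and it equals $\cs_p(E,\nabla)$ by the uniqueness in
\ref{cs}. Modulo $\R(p)$, the left side of \eqref{difference} is therefore
$-2\,\cs_p(E,\nabla)$. By \eqref{b}, the right side is $-b_p(E)$. \qed

\end{document}
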